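\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}

\title[Powers of an elliptic curve in Jacobians]{Powers of an elliptic curve in Jacobians of quadratic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be any elliptic curve over an algebraically closed field of characteristic $p>0$. We show that $E^r$ is a quotient of the Jacobian of an explicit curve of genus less than $p^2r^2$ and gonality at most $pr$. Over any perfect field of characteristic $p$ we obtain a genus bound which is polynomial in $r$ and otherwise depends only on $p$. For finite fields this replaces a superexponential bound of Bruce and Li.
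\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $k$ be a perfect field of characteristic $p>0$, let $E$ be an elliptic curve over $k$, and let $r\ge2$ be an integer. The abelian variety $E^r$ is a quotient of the Jacobian of some curve $C$. The problem we study is how small the genus and the gonality of $C$ can be made. The standard constructions give bounds which are at least exponential in $r$.

Our first result gives a quadratic bound for the genus and a linear bound for the gonality. It makes no assumption on $E$, which may be ordinary and may have transcendental $j$-invariant.

\begin{theorem}\label{main}
Suppose that $k$ is algebraically closed. There is a curve $C$ over $k$ of genus less than $p^2r^2$, with a separable map $C\to\PP^1$ of degree at most $pr$, such that $E^r$ is a quotient of $\Jac(C)$.

More precisely, if $p$ is odd and $q>1$ is a power of $p$, then $E^q$ is a quotient of the Jacobian of a curve of genus $q^2-q-1$ which has a separable map of degree $q+1$ to $\PP^1$.
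\end{theorem}

Our second result keeps the bound polynomial when the curve and the quotient map must be defined over the given field.

\begin{theorem}\label{ground}
There is a constant $c(p)$, depending only on $p$, with the following property. For all $k$, $E$ and $r$ as above, $E^r$ is a quotient over $k$ of the Jacobian of a curve over $k$ of genus at most $c(p)\,(r\log r)^{25}$. If $k$ is finite and $p$ is odd, the exponent $25$ can be replaced by $7$.
\end{theorem}

The gonality bound shows that every constant elliptic curve acquires rank proportional to the degree in suitable extensions.

\begin{corollary}\label{rank}
Let $K$ be the function field of a curve over an algebraically closed field $k$ of characteristic $p$. For every elliptic curve $E/k$ and every $r\ge2$, there is a separable extension $L/K$ of degree at most $pr$ such that $E(L)/E(k)$ has rank at least $r$.
\end{corollary}

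\subsection{History}
Ekedahl and Serre \cite{ES} asked in which genera a Jacobian can be isogenous to a product of elliptic curves. Paulhus \cite{Pa} studied how often one elliptic curve can occur in a Jacobian of given genus. For supersingular $E$, large multiplicities go back to Tate and Shafarevich \cite{TS}. Bouw, Diem and Scholten \cite{BDS} found hyperelliptic Jacobians isogenous to large powers of an ordinary elliptic curve; there the elliptic curve is an output of the construction and cannot be prescribed. Elkies, Howe and Ritzenthaler \cite{EHR} bounded the genus of a curve over a finite field whose Jacobian has prescribed simple factors.

For a prescribed $E$ and odd $p$, one can take the fibre product of $r$ double covers $E\to\PP^1$ with disjoint branch loci. Its genus is $1+2^r(r-1)$. Over a finite field, Bruce and Li \cite{BL} obtained a bound depending only on $r$ and the field, from an effective Bertini theorem. Their curves are complete intersections in $E^r$, so their bound grows faster than any exponential in $r$.

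The curves we use are not new. In odd characteristic, the member $\lambda=1/2$ of the pencil \eqref{pencil} is the curve $(X+Y)^{q+1}=2(XY+(XY)^q)$. Borges, Korchm\'aros and Speziali \cite{BKS} study this curve, and a family containing it, for the sake of their automorphisms. In characteristic $2$ we use Artin--Mumford curves (see \cite{MZ}), whose elliptic quotients are familiar from the theory of Kloosterman sums \cite{LW}. The main point here is that, for odd $p$, every elliptic curve occurs with multiplicity at least $q$ in the Jacobian of a member of the pencil.

\subsection{Our approach}
Let $q$ be odd. Over the $(u,v)$-plane, the genus one curve
\[
Y^2=(Z-u)(Z-u^q)(Z-v)(Z-v^q)
\]
has a point with $Z=a$ for every $a\in\F_q$, since the right side then equals $((a-u)(a-v))^{q+1}$. This use of Frobenius is the one behind Ulmer's explicit points on the Legendre curve \cite{U}; see also \cite{PU}. We fibre the plane by the cross-ratio of $u,u^q,v,v^q$. Along a fibre the genus one curve is constant, and its points become maps from the fibre to a fixed elliptic curve.

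In \S\ref{first} we build this fibre directly as a cover of $E$. It turns out to be the Galois closure of a map $E\to\PP^1$ of degree $q+1$ with monodromy group $\PSL_2(\F_q)$, and the $q$ copies of $E$ come from the Steinberg representation. Theorem \ref{ground} is deduced in \S\ref{second} by taking a fibre product of Galois conjugates.

\subsection{What is not proved}
We do not determine the true order of growth of the least genus. For one fixed $E$ over $\overline{\F}_p$ the exponent $2$ need not be optimal, as supersingular curves show. We also expect that classical and Drinfeld modular curves give polynomial bounds for individual $E$, with constants depending on $E$. Our results say nothing in characteristic zero.

\subsection*{Notations}
A curve is smooth, projective and geometrically connected, and a curve given by equations means the smooth projective model. We write $g(C)$ for the genus of $C$. Throughout, $q=p^n$ with $n\ge1$. This number is a parameter of the construction and is unrelated to the size of $k$.

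\section{Preparations}

\subsection{Independent maps}
Let $C$ be a curve over $k$. Morphisms $\varphi_1,\dots,\varphi_r\colon C\to E$ are called \emph{independent} if the induced homomorphism $\Jac(C)\to E^r$ is surjective. This can be checked over $\bar k$, so assume that $k=\bar k$. Put
\[
D=\End(E)\otimes\Q,\qquad H(C)=\Hom(\Jac(C),E)\otimes\Q .
\]
Then $D$ is a division algebra and $H(C)$ is a left $D$-vector space, on which the automorphisms of $C$ act $D$-linearly. A morphism $\varphi\colon C\to E$ has a class in $H(C)$, which vanishes exactly when $\varphi$ is constant.

\begin{lemma}\label{indep}
The morphisms $\varphi_1,\dots,\varphi_r$ are independent if and only if their classes in $H(C)$ are linearly independent over $D$.
\end{lemma}

\begin{proof}
By Poincar\'e reducibility, a nonzero quotient of $E^r$ is isogenous to a power of $E$. So the image of $\Jac(C)$ is a proper abelian subvariety of $E^r$ if and only if some nonzero element of $\Hom(E^r,E)=\End(E)^r$ kills it.
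\end{proof}

\subsection{Artin--Schreier covers}
We recall a standard fact; see \cite[\S3.7]{St}.

\begin{lemma}\label{AS}
Let $T$ be a curve over $k=\bar k$, and let $F\in k(T)$ have a pole of order $m$ prime to $p$ at a point $P$. The equation $z^q-z=F$ defines a connected Galois cover of $T$ with group $\F_q$. It is unramified wherever $F$ is regular. It is totally ramified at $P$, with different exponent $(q-1)(m+1)$, and $z$ has a pole of order $m$ at the point above $P$.
\end{lemma}

\subsection{Normal forms}

\begin{lemma}\label{forms}
There is an extension $k'/k$ of degree $f\le24$ over which $E$ is isomorphic to one of the following curves:
\begin{align}
y^2&=x(x-1)(x-\lambda), && p \text{ odd},\ \lambda\in k'\setminus\{0,1\};\label{leg}\\
y^2+y&=x+c/x, && p=2,\ c\in k'^{\times};\label{ord}\\
y^2+y&=x^3, && p=2.\label{ss}
\end{align}
In each case the origin is the point above $x=\infty$. If $k$ is finite and $p$ is odd, one can take $f\le6$.
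\end{lemma}

\begin{proof}
For odd $p$, write $E$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$ and take $k'=k(e_1,e_2,e_3,\sqrt{e_2-e_1})$. Its degree is at most $12$, and at most $6$ if $k$ is finite.

If $p=2$ and $j(E)\ne0$, write $E$ as $Y^2+xY=x^3+a_2x^2+c^2$, which is possible because $k$ is perfect. The substitution $Y=xy+c$ gives $y^2+y=x+a_2+c/x$. The term $a_2$ can be removed over an extension of degree at most $2$.

If $p=2$ and $j(E)=0$, there are $24$ isomorphisms over $\bar k$ between $E$ and \eqref{ss}. They are permuted by $\Gal(\bar k/k)$, so each is defined over an extension of degree at most $24$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{first}

In this section $k$ is algebraically closed. Until \S\ref{two}, the prime $p$ is odd and $E$ is the curve \eqref{leg}.

\subsection{The curve}
We define covers $C\to T\to\PP^1$ of the $x$-line by
\begin{equation}\label{tower}
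T\colon\ w^{q-1}=\frac{x(x-1)}{x-\lambda},\qquad\qquad C\colon\ u^q-u=(1-x)\,w,
\end{equation}
and we put $v=u+w$. From \eqref{tower} one gets
\begin{equation}\label{ids}
v-u^q=xw,\qquad v^q-u=\frac{\lambda(x-1)}{x-\lambda}\,w,\qquad v^q-v=\frac{(\lambda-1)x}{x-\lambda}\,w .
\end{equation}

\begin{proposition}\label{genus}
The cover $C$ is connected, of degree $q(q-1)$ over the $x$-line, and $g(C)=q^2-q-1$. The function $u$ has exactly two poles on $C$, of orders $1$ and $q$.
\end{proposition}

\begin{proof}
The function $x(x-1)/(x-\lambda)$ has simple zeros at $0,1$ and simple poles at $\lambda,\infty$. So $T\to\PP^1$ is a tame cyclic cover of degree $q-1$, totally ramified at these four points and unramified elsewhere. Hence
\[
2g(T)-2=-2(q-1)+4(q-2)=2q-6 .
\]
The poles of $w$ are the points $P_\lambda$ and $P_\infty$ of $T$ above $\lambda$ and $\infty$, and both are simple.

The function $(1-x)w$ is regular away from these two points. It has a simple pole at $P_\lambda$ because $\lambda\ne1$. By Lemma \ref{AS}, the cover $C\to T$ is connected of degree $q$ and totally ramified at $P_\lambda$, with different exponent $2(q-1)$.

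The same cover is generated by $v$. By the third identity in \eqref{ids}, the function $v^q-v\in k(T)$ has a simple pole at $P_\infty$. So the cover is also totally ramified at $P_\infty$, with different exponent $2(q-1)$. Therefore
\[
2g(C)-2=q(2q-6)+4(q-1),
\]
which gives the genus.

Above $P_\lambda$ the function $u$ has a simple pole. Above $P_\infty$ the functions $v$ and $w$ have poles of orders $1$ and $q$, so $u=v-w$ has a pole of order $q$. By \eqref{tower}, $u$ has no other poles.
\end{proof}

\subsection{Its symmetries}
Multiplying the first two identities in \eqref{ids} gives
\begin{equation}\label{pencil}
(v-u^q)(v^q-u)=\lambda\,(v-u)^{q+1}.
\end{equation}
Let $G=\PSL_2(\F_q)$, acting on $\PP^1$ by fractional linear transformations. Its action on $\PP^1(\F_q)$ is faithful and doubly transitive. The stabilizer of $\infty$ is the group
\[
B=\{z\mapsto c^2z+b \;:\; c\in\F_q^\times,\ b\in\F_q\},
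\]
of order $q(q-1)/2$.

\begin{proposition}\label{sym}
\leavevmode
\begin{enumerate}
\item[(i)] One has $k(C)=k(u,v)$, and $G$ acts faithfully on $C$ by $(u,v)\mapsto(\gamma u,\gamma v)$.
\item[(ii)] The map $u\colon C\to\PP^1$ is separable of degree $q+1$ and unramified outside $\PP^1(\F_q)$. Each point of $\PP^1(\F_q)$ has two preimages, with ramification indices $1$ and $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $w=v-u$ and $x=(v-u^q)/w$, so $k(C)=k(u,v)$. By \eqref{pencil}, $v$ is a root of
\[
\Phi(u,V)=(1-\lambda)V^{q+1}+(\lambda u-u^q)V^q+(\lambda u^q-u)V+(1-\lambda)u^{q+1}.
\]
Proposition \ref{genus} gives $[k(C):k(u)]=q+1$. Hence $\Phi$ is irreducible over $k(u)$.

Equation \eqref{pencil} says that the cross-ratio
\[
\frac{(v-u^q)(v^q-u)}{(v-u)(v^q-u^q)}
\]
equals $\lambda$. An element $\gamma\in G$ preserves cross-ratios and commutes with $z\mapsto z^q$. Thus $\Phi(\gamma u,\gamma v)=0$, and $\gamma$ defines an automorphism of $k(u,v)$. The action is faithful because it is faithful on $k(u)$.

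(ii) Write $\Phi=a_1V^{q+1}+a_2V^q+a_3V+a_4$, where $a_1=1-\lambda$ is a nonzero constant. At a multiple root, the derivative $a_1V^q+a_3$ vanishes, and hence so does $a_2V^q+a_4$. This forces $a_1a_4-a_2a_3=0$. But
\[
a_1a_4-a_2a_3=\lambda\,(u^q-u)^2 .
\]
So $u$ is separable and unramified outside $\PP^1(\F_q)$. The fibre over $\infty$ is described in Proposition \ref{genus}, and $G$ permutes the fibres over $\PP^1(\F_q)$ transitively.
\end{proof}

\subsection{The maps to $E$}
Put $y=(x-\lambda)\,w^{(q-1)/2}$. By \eqref{tower}, we have $y^2=x(x-1)(x-\lambda)$. So we obtain a morphism
\[
\varphi=(x,y)\colon C\longrightarrow E .
\]

\begin{lemma}\label{quot}
The morphism $\varphi$ identifies $E$ with $C/B$. The curve $C/G$ has genus zero.
\end{lemma}

\begin{proof}
The element $z\mapsto c^2z+b$ of $B$ multiplies both $w=v-u$ and $v-u^q$ by $c^2$. It therefore fixes $x=(v-u^q)/w$, and it fixes $y$ because $c^{q-1}=1$. By Proposition \ref{genus}, the degree of $\varphi$ is $q(q-1)/2$, which is the order of $B$. This proves the first claim.

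We now have a separable map $E=C/B\to C/G$, so $C/G$ has genus at most one. A separable map between curves of genus one over $k$ is an isogeny for suitable origins, and so is Galois. If $C/G$ had genus one, $B$ would thus be normal in $G$. This is impossible, since $B$ is a nontrivial point stabilizer in a faithful transitive action.
\end{proof}

For $a\in\F_q$, let $\gamma_a\in G$ be the transformation $z\mapsto-1/(z-a)$, and let $\gamma_\infty=1$. Since $\gamma_a(a)=\infty$, these elements represent the cosets in $B\backslash G$. Put
\begin{equation}\label{phia}
\varphi_a=\varphi\circ\gamma_a\qquad(a\in\PP^1(\F_q)).
\end{equation}
As $\varphi$ is $B$-invariant, we have $\varphi_a\circ\gamma=\varphi_{\gamma^{-1}a}$ for all $\gamma\in G$.

\begin{proposition}\label{steinberg}
The $q$ morphisms $\varphi_a$ with $a\in\F_q$ are independent.
\end{proposition}

\begin{proof}
The sum of all $q+1$ morphisms $\varphi_a$ is $G$-invariant. It factors through $C/G\cong\PP^1$, so it is constant. Let $M$ be the quotient of the permutation module $\Q[\PP^1(\F_q)]$ by the line spanned by $\sum_a[a]$. Sending $[a]$ to $\varphi_a$ defines a $D$-linear map
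\[
D\otimes_\Q M\longrightarrow H(C)
\]
whose kernel is stable under $G$. The map is nonzero because $\varphi$ is not constant.

By double transitivity, $M$ is an absolutely irreducible representation of $G$. Hence $\Q[G]\to\End_\Q(M)$ is surjective. The kernel is therefore a $D$-subspace of $D\otimes_\Q M\cong D^q$ which is stable under all rational $q\times q$ matrices. The only such subspaces are $0$ and $D^q$, so the map is injective. The elements $[a]$ with $a\in\F_q$ form a basis of $M$, and Lemma \ref{indep} applies.
\end{proof}

\begin{remark}
By Lemma \ref{quot}, every elliptic curve over $k$ has a map of degree $q+1$ to $\PP^1$ with monodromy group $\PSL_2(\F_q)$ and Galois closure $C$. This has no analogue in characteristic zero for large $q$. There, apart from cyclic and alternating groups, only finitely many simple groups occur as composition factors of monodromy groups of covers of $\PP^1$ of a given genus \cite{FM}.
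\end{remark}

\subsection{Characteristic two}\label{two}
Let $p=2$, and put $\Tr(z)=z+z^2+\dots+z^{q/2}$. Then $\Tr(z)^2+\Tr(z)=z^q+z$. On both curves \eqref{ord} and \eqref{ss}, multiplication by $-1$ is $(x,y)\mapsto(x,y+1)$.

\begin{proposition}\label{chartwo}
\leavevmode
\begin{enumerate}
\item[(i)] Let $E$ be the curve \eqref{ord}, and let $C$ be given by $s^q+s=x$ and $t^q+t=c/x$. Then $g(C)=(q-1)^2$. The map $s\colon C\to\PP^1$ is separable of degree $q$, totally ramified over $\F_q$ and unramified elsewhere. The morphisms
\[
\varphi_a=\bigl(ax,\ \Tr(as+a^{-1}t)\bigr)\colon C\to E\qquad(a\in\F_q^\times)
\]
are independent.
\item[(ii)] Let $E$ be the curve \eqref{ss}, let $n$ be odd, and let $C$ be given by $s^q+s=x^3$. Then $g(C)=q-1$. The map $x\colon C\to\PP^1$ is separable of degree $q$, totally ramified over $\infty$ and unramified elsewhere. The morphisms
\[
\varphi_a=\bigl(ax,\ \Tr(a^3s)\bigr)\colon C\to E\qquad(a\in\F_q^\times)
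\]
are independent.
\end{enumerate}
\end{proposition}

\begin{proof}
In (i), $C$ is the cover $t^q+t=c/(s^q+s)$ of the $s$-line, and the right side has $q$ simple poles. Lemma \ref{AS} gives the ramification, and $2g(C)-2=-2q+2q(q-1)$. In (ii) it gives the ramification, and $2g(C)-2=-2q+4(q-1)$. The identity for $\Tr$ shows that each $\varphi_a$ maps to $E$.

For $b\in\F_q$, consider the automorphism $s\mapsto s+b$ of $C$ which fixes $x$, and also $t$ in case (i). It multiplies $\varphi_a$ by $(-1)^{\Tr(ab)}$ in case (i) and by $(-1)^{\Tr(a^3b)}$ in case (ii). When $n$ is odd, cubing is a bijection of $\F_q^\times$. So in both cases the $\varphi_a$ are nonzero eigenvectors of $\F_q$ in $H(C)$ with distinct characters. They are therefore linearly independent over $D$, and Lemma \ref{indep} applies.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
For odd $p$, the precise statement follows from Propositions \ref{genus}, \ref{sym} and \ref{steinberg}. Let $q$ be the least power of $p$ with $q\ge r$. Then $q\le p(r-1)$, so $q+1\le pr$ and $q^2-q-1<p^2r^2$.

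If $p=2$ and $E$ is ordinary, let $q$ be the least power of $2$ exceeding $r$. Then $q\le2r$, and Proposition \ref{chartwo}(i) applies.

If $p=2$ and $E$ is supersingular, let $q$ be the least odd power of $2$ exceeding $r$. Then $q\le4r$. The curve in Proposition \ref{chartwo}(ii) has genus less than $4r$, and the function $s$ on it is separable of degree $3\le2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
Let $C\to\PP^1$ be as in Theorem \ref{main}. Embed $k(\PP^1)$ in $K$, and let $L$ be a compositum of $K$ and $k(C)$ over $k(\PP^1)$. Then $L/K$ is separable of degree at most $pr$. By Lemma \ref{indep}, the $r$ independent maps $C\to E$ give points of $E(k(C))\subset E(L)$ which are linearly independent modulo $E(k)$.
\end{proof}

\section{Proof of Theorem \ref{ground}}\label{second}

\subsection{Setup}
Now $k$ is any perfect field of characteristic $p$. Let $k'\subset\bar k$ and $f=[k':k]$ be as in Lemma \ref{forms}. Let $n$ be the least positive integer such that
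\begin{equation}\label{choice}
n\equiv1\pmod{2f}\qquad\text{and}\qquad p^n-1\ge nr,
\end{equation}
and put $q=p^n$. If $n>1$, then $m=n-2f$ satisfies $p^m\le mr$. This implies $m=O(\log r)$ and $q\le p^{2f}mr$. So in every case
\begin{equation}\label{size}
q+1\le c_1(p)\,r\log r
\end{equation}
for a constant $c_1(p)$ depending only on $p$.

The equations of \S\ref{first} define a curve $C$ over $k'$. We define $h\colon C\to\PP^1$ by $h=u$ in case \eqref{leg}, by $h=s$ in case \eqref{ord}, and by $h=1+1/x$ in case \eqref{ss}. Let $d$ be its degree. In all three cases
\begin{equation}\label{dg}
d\le q+1\qquad\text{and}\qquad g(C)+d-1\le q^2 .
\end{equation}

\begin{lemma}\label{data}
\leavevmode
\begin{enumerate}
\item[(i)] The map $h$ is separable and unramified outside $\PP^1(\F_q)$. The inertia groups above $1$ generate a transitive subgroup of its geometric monodromy group.
\item[(ii)] There are independent morphisms $\psi_1,\dots,\psi_r\colon C\to E_{k'}$ defined over $k'$.
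\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first statement is contained in Propositions \ref{sym} and \ref{chartwo}. They also show that some point above $1$ has ramification index $q>d/2$. So an inertia group above $1$ has an orbit of size greater than $d/2$. These inertia groups generate a normal subgroup of a transitive group. The orbits of such a subgroup all have the same size, so there is only one.

(ii) The morphisms $\varphi_a$ with $a\in\F_q^\times$ are independent. Their formulas show that $\rho(\varphi_a)=\varphi_{\rho(a)}$ for $\rho\in\Gal(\bar k/k')$. Each orbit of this group on $\F_q^\times$ has at most $n$ elements, so by \eqref{choice} there are at least $r$ orbits. The sums of the $\varphi_a$ over $r$ distinct orbits are defined over $k'$, and they are independent by Lemma \ref{indep}.
\end{proof}

Let $\Sigma$ be the set of the $f$ embeddings of $k'$ in $\bar k$ over $k$.

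\begin{lemma}\label{theta}
There is $\theta\in k'^{\times}$ such that $\sigma(\theta)/\tau(\theta)\notin\F_q$ for all distinct $\sigma,\tau\in\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $k$ is infinite, and let $\theta_0$ generate $k'$ over $k$. For $\sigma\ne\tau$, the ratio $(\sigma(\theta_0)+b)/(\tau(\theta_0)+b)$ is a nonconstant rational function of $b$. So $\theta=\theta_0+b$ works for all but finitely many $b\in k$.

Suppose that $k$ has $N$ elements, and let $\theta$ generate $k'^{\times}$. Since $n$ is prime to $f$, we have $\F_q\cap k'\subset k$. Each ratio in question is conjugate to $\theta^{N^i-1}$ for some $0<i<f$. This element does not lie in $k$, because $0<N^i-1<(N^f-1)/(N-1)$.
\end{proof}

\subsection{The fibre product}
For $\sigma\in\Sigma$, let $h_\sigma\colon C_\sigma\to\PP^1_{\bar k}$ be the base change of $\theta h$ along $\sigma$. Let $\psi_{i,\sigma}\colon C_\sigma\to E_{\bar k}$ be the base change of $\psi_i$. Let $Z$ be the normalization of the fibre product of all the $C_\sigma$ over $\PP^1_{\bar k}$, with projections $\pi_\sigma\colon Z\to C_\sigma$. The group $\Gal(\bar k/k)$ acts semilinearly on $Z$ by permuting the factors. Hence $Z$ descends to $k$, and so do the morphisms
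\[
\Psi_i=\sum_{\sigma\in\Sigma}\psi_{i,\sigma}\circ\pi_\sigma\colon Z\longrightarrow E\qquad(1\le i\le r).
\]

\begin{proposition}\label{descent}
\leavevmode
\begin{enumerate}
\item[(i)] $Z$ is geometrically connected.
\item[(ii)] The morphisms $\Psi_1,\dots,\Psi_r$ are independent.
\item[(iii)] One has $g(Z)\le f\,(q+1)^{f+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\bar k$.

(i) Let $\Omega_\sigma$ be the geometric generic fibre of $h_\sigma$. We must show that the absolute Galois group of $\bar k(\PP^1)$ acts transitively on $\prod_\sigma\Omega_\sigma$. Let $I_\sigma$ be the subgroup generated by the inertia groups above the point $\sigma(\theta)$. It acts transitively on $\Omega_\sigma$ by Lemma \ref{data}(i). For $\tau\ne\sigma$, the branch points of $h_\tau$ lie in $\tau(\theta)\F_q\cup\{\infty\}$. By Lemma \ref{theta} this set does not contain $\sigma(\theta)$, so $I_\sigma$ acts trivially on $\Omega_\tau$. The groups $I_\sigma$ together therefore act transitively on the product.

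(ii) Suppose that $\sum_i\alpha_i\Psi_i$ is constant, with $\alpha_i\in\End(E_{\bar k})$. Put $\xi_\sigma=\sum_i\alpha_i\psi_{i,\sigma}$. Then $\sum_\sigma\xi_\sigma(P_\sigma)$ takes the same value on all tuples $(P_\sigma)$ lying over a common point of $\PP^1$.

Fix $\sigma$, and move $P_\sigma$ in its fibre while keeping the other points fixed. We see that $\xi_\sigma$ is constant on the fibres of $h_\sigma$. Hence $d\,\xi_\sigma$ is the pullback of the trace of $\xi_\sigma$ along $h_\sigma$. That trace is a morphism $\PP^1\to E$, so it is constant. Thus $\xi_\sigma$ is constant, and Lemmas \ref{data}(ii) and \ref{indep} give $\alpha_i=0$ for all $i$.

(iii) The different of $h_\sigma$ has degree $2g(C)-2+2d$. The different of a compositum is at most the sum of the pullbacks of the differents of its factors. Each $\pi_\sigma$ has degree $d^{f-1}$, so the Riemann--Hurwitz formula gives
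\[
2g(Z)-2\le-2d^f+f\,d^{f-1}\bigl(2g(C)-2+2d\bigr).
\]
By \eqref{dg}, it follows that $g(Z)\le f\,d^{f-1}\bigl(g(C)+d-1\bigr)\le f\,(q+1)^{f+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
By Proposition \ref{descent}, $Z$ is a curve over $k$, and the $\Psi_i$ induce a surjection $\Jac(Z)\to E^r$ over $k$. By \eqref{size},
\[
g(Z)\le f\,\bigl(c_1(p)\,r\log r\bigr)^{f+1}.
\]
Lemma \ref{forms} gives $f\le24$ in general, and $f\le6$ when $k$ is finite and $p$ is odd.
\end{proof}

\end{document}
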